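\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\pg}{\mathfrak p}
\newcommand{\qg}{\mathfrak q}
\newcommand{\mg}{\mathfrak m}
\newcommand{\kg}{\mathfrak k}
\newcommand{\gog}{\mathfrak g}
\newcommand{\tg}{\mathfrak t}
\newcommand{\nog}{\mathfrak n}
\newcommand{\Ng}{\mathfrak N}
\newcommand{\Lg}{\mathfrak L}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\begin{document}
\title{The rank formula for representations of quantum solvable algebras at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

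\begin{abstract}
We determine the dimension and the number of the irreducible representations over
every central character of an iterated $q$-skew extension at a root of 1 whose
order is prime to the skew exponents. The derivations need not be locally nilpotent,
and no torus action is assumed. In particular, Panov's conjecture that this number
equals $l^{\rank\gog(\chi)}$ holds for every admissible $l$.
\end{abstract}

\section{Introduction.}

Quantum matrices, quantum Weyl algebras, $U_q(\nog)$ and $U_q(\mathfrak b)$ are all
built by successive skew polynomial extensions. Let $R$ be an algebra of this kind
and $\eps$ a primitive $l$th root of 1. The specialization $R_\eps$ is finite over its
center, and the spectrum of the center is a Poisson variety. A point $\chi$ of this
variety has a symplectic leaf $\Omega_\chi$ and a stabilizer $\gog(\chi)$, which is a
finite dimensional Lie algebra. One expects these two objects to control the
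irreducible representations with central character $\chi$. Following [P2], the
questions are these.

\smallskip\noindent
Problem 1. Is the leaf $\Omega_\chi$ open in its Zariski closure?\\
Problem 2. Does each irreducible representation over $\chi$ have dimension
$l^{\frac12\dim\Omega_\chi}$? This is the conjecture of De Concini, Kac and Procesi
[DCKP], [DC-P1].\\
Problem 3. Which vertices are linked in the quiver of the fiber algebra at $\chi$?\\
Problem 4. Is the number of irreducible representations over $\chi$ equal to
$l^{\rank\gog(\chi)}$? This is Conjecture 5.8 of [P2].

\smallskip
Quantum function algebras and $U_q(\mathfrak b)$ were treated in [DC-P2] and [BG2].
Panov solved Problems 1 and 2 for large $l$ in [P1]. In [P2] he solved Problems 1--3 for
admissible $l$ and for normal quantum solvable (NQS) algebras. These are $q$-skew
extensions in both orders of the generators, with locally nilpotent derivations and
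with torus actions. For $\eps$ outside a finite exceptional set he also showed that the
number in Problem 4 is $l^t$, where $t$ is the dimension of a toric subalgebra of
$\gog(\chi)$. In [P3] he proved the rank formula for four families of algebras, and for
algebras with a suitable stratification. PI degrees have been computed by erasing
derivations [DCKP], [H], [LM], also for completely prime quotients [LLR]. For quantum
skew-symmetric matrices, formulas of the same shape as (1.1) below were recently
obtained on cluster charts [TZ].

In this paper we solve Problems 1--4 for all iterated $q$-skew extensions. We need one
order of the generators only. We assume no local nilpotence, no torus action and no
lower bound on $l$, and there is no exceptional set.

Let $\Sb$ be the matrix of commutation exponents. For a set $\mu$ of indices, let
$\Sb^\mu$ consist of the columns of $\Sb$ in $\mu$, and let $\Sb_\mu$ be the principal
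submatrix on $\mu$. Write $h(\cdot)$ for the number of elements in the image of an
integer matrix modulo $l$. Suppose that $l>1$ is prime to the skew exponents; a weaker
condition suffices (Definition 2.2). We show (Theorem 5.3) that each $\chi$ admits a set
$\mu$ such that
$$
\begin{array}{ll}
\dim\pi=\sqrt{h(\Sb_\mu)},\qquad & \#\{\pi\}=h(\Sb^\mu)/h(\Sb_\mu),\\[3pt]
\dim\Omega_\chi=\rank\Sb_\mu,\qquad & \rank\gog(\chi)=\rank\Sb^\mu-\rank\Sb_\mu,
\end{array}\eqno(1.1)
$$
where $\pi$ runs over the irreducible representations over $\chi$. The leaf is algebraic,
and $\gog(\chi)$ is an algebraic solvable Lie algebra. For admissible $l$ this gives both
conjectures (Theorem 5.4). The quiver is described in Theorem 5.5. The center may be
replaced by any smooth Poisson subalgebra over which it is finite (Proposition 5.6).

The proof erases one derivation at a time, as in [DCKP] and [C], but near a given leaf.
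Sections 2 and 3 show that either the derivation is inner there, or the leaf lies in a
Poisson divisor along which the center is a totally ramified cover of a simpler algebra.
Section 4 shows that such covers do not change the rank of the stabilizer.
In Section 6 we show by examples that our assumptions cannot be omitted.

\section{Quantum solvable algebras and their centers}

Let $\eps\in\Cb$ be a primitive $l$th root of 1 and $\OO=\Cb[q]_{(q-\eps)}$. Fix a
skew-symmetric integer $n\times n$ matrix $\Sb=(s_{ij})$ and a subset
$\kg\subset\{1,\dots,n\}$.

\st{Definition 2.1} An $\OO$-algebra $R$ is {\it $q$-skew solvable} if there is a chain
$\OO=R_0\subset\dots\subset R_n=R$ with
$$R_i=R_{i-1}[x_i;\tau_i,\delta_i]\quad(i\notin\kg),\qquad
R_i=R_{i-1}[x_i^{\pm1};\tau_i]\quad(i\in\kg).$$
Here $\tau_i$ is the $\OO$-automorphism with $\tau_i(x_j)=q^{s_{ij}}x_j$ for $j<i$, and
$\delta_i$ is an $\OO$-linear $\tau_i$-derivation with
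$\tau_i\delta_i=q^{s_i}\delta_i\tau_i$, $s_i\in\Zb$. We put $\delta_i=0$ for $i\in\kg$.

\st{Definition 2.2} The root $\eps$ is {\it regular} if, whenever $\delta_i\ne0$, we have
$\eps^{s_i}\ne1$ and all $\eps^{s_{ij}}$, $1\le j\le n$, are powers of $\eps^{s_i}$.
A regular $\eps$ is {\it admissible} if $l$ is prime to the nonzero elementary divisors
of every $\Sb_\mu$ with $\mu\supset\kg$.

\medskip
If $l>1$ is prime to these $s_i$, then $\eps$ is regular. Thus an NQS-algebra with an
admissible root in the sense of [P2] satisfies both definitions. In Sections 2, 3 and 5,
$R$ is $q$-skew solvable and $\eps$ is regular.

Put $R_\eps=R/(q-\eps)R$ and let $Z_\eps$ be its center. A lift $\tilde u\in R$ of
$u\in Z_\eps$ defines a derivation $\DD_u=(q-\eps)^{-1}\ad\tilde u\bmod(q-\eps)$ of
$R_\eps$, and $\{u,v\}=\DD_u(v)$ is a Poisson bracket on $Z_\eps$. We write
$\xi_u=\{u,\cdot\}$, and $Z(\cdot)$ for a center. The following facts are known.

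\smallskip\noindent
(F1) Skew polynomial extensions and localizations of noetherian maximal orders are
maximal orders [MR, V.2.5, IV.2.1]. So $R_\eps$ is a maximal order. If a maximal order is
finite over its center, then the center is normal, and no larger subring of the ring of
fractions is finite over that center [MC-R, 5.1, 5.3].\\
(F2) If an ideal of a noetherian $\Cb$-algebra is stable under a derivation, then so are
its radical and its minimal primes [MC-R, 14.2.3].\\
(F3) The Zariski closure of a leaf $\Omega_\chi$ is defined by the largest Poisson ideal
contained in $\ker\chi$. The points of a leaf are joined by Hamiltonian flows. These
identify the analytic Poisson germs and, for $Z_\eps$, the fiber algebras
$R_{\eps,\chi}=R_\eps/(\ker\chi)R_\eps$ [BG1, 3.5, 4.2].

\smallskip
The next lemma is a variant of [LM, Lemma 1].

\st{Lemma 2.3} Let $\zeta\ne1$ be a primitive $m$th root of 1, and let $\tau$ be an
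automorphism of a semiprime $\Cb$-algebra $F$ with $\tau^m=\mathrm{id}$.\\
1) If $\tau(u)=\zeta u$ and $ua=\tau(a)u$ for all $a\in F$, then $u=0$.\\
2) Let $F$ be finite dimensional over a central subfield $L\supset\Cb$ fixed by $\tau$.
Let $\delta$ be an $L$-linear $\tau$-derivation with $\tau\delta=\zeta\delta\tau$. Then
there is a unique $c\in F$ with $\tau(c)=\zeta c$ and $\delta(a)=ca-\tau(a)c$ for all $a$.
\pf 1) We have $u^2=\tau(u)u=\zeta u^2$, so the ideal $uF$ has square zero.
2) Since $F$ is separable over $L$, some $c$ satisfies $\delta(a)=ca-\tau(a)c$. Then so
does each $\zeta^{-j}\tau^j(c)$, and we take their average. Uniqueness follows from 1).
$\Box$

\st{Notation 2.4} Suppose that some $\delta_i$ is nonzero, and take the largest such $i$.
Put $x=x_i$, $s=s_i$. Let $E$ be generated by the $x_j$, $j\ne i$, and the $x_j^{-1}$,
$j\in\kg$. Extend $\tau_i,\delta_i$ to maps $\tau,\delta$ of $E$ by
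$\tau(x_j)=q^{s_{ij}}x_j$ and $\delta(x_j)=0$ for $j>i$. Then
$$R=E[x;\tau,\delta],\qquad \tau\delta=q^s\delta\tau .$$
Put $\bar R=E[\bar x;\tau]$. Both $E$ and $\bar R$ are $q$-skew solvable, and $\eps$ is
regular for them. The algebra $\bar R$ has the same $\Sb$ and $\kg$ as $R$, and one
nonzero derivation fewer. We write
$$A=R_\eps,\qquad \bar A=\bar R_\eps,\qquad B=E_\eps,\qquad \zeta=\eps^s,$$
and let $m>1$ be the order of $\zeta$.

The algebras $R$ and $\bar R$ are graded by $\deg x_j=s_{ij}$ for $j\ne i$ and
$\deg x=\deg\bar x=s$. So $\Cb^*$ acts on them. We extend $\tau$ to them as multiplication
by $q^d$ in degree $d$. By regularity, $\tau^m=\mathrm{id}$ on $A$ and $\bar A$. Let
$\theta$ be the derivation equal to $md/\eps$ in degree $d$, and put
$\kappa=m^2s/\eps\ne0$. Finally,
$$C=Z(B)^\tau,\qquad L=\Fract(C),\qquad F=\Fract(B),\qquad \bar z=\bar x^m .$$

We shall use the formulas [G, 6.2], with Gaussian binomials in $q^{-s}$:
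$$
x^ka=\sum_j\binom kj\tau^{k-j}\delta^j(a)\,x^{k-j},\qquad
\delta^k(aa')=\sum_j\binom kj\tau^j\delta^{k-j}(a)\,\delta^j(a').\eqno(2.1)
$$

\st{Proposition 2.5} The algebra $R_\eps$ is finite over its center. In Notation 2.4 the
following hold.\\
1) $\delta(C)=0$, and $A\otimes_CL=F[X;\tau]$, where $X=x-c$, $c\in F$.\\
2) There are $b\in B$ and $e\in L$ of degree $ms$ such that $c^m=b+e$ and the element
$z=x^m-b=X^m+e$ is central in $A$. On $B$ we have $\delta^m=\ad b$.\\
3) $Z(A)^\tau=C[z]$ and $Z(\bar A)^\tau=C[\bar z]$.\\
4) There are constants $\gamma_j\ne0$ and a map $\Delta_0:B\to B$ such that
$$
\DD_z(a)=\theta(a)x^m+\sum_{j=1}^{m-1}\gamma_j\,\tau^{m-j}\delta^j(a)\,x^{m-j}+\Delta_0(a),
\qquad a\in B.\eqno(2.2)
$$
5) There is a derivation $\Delta$ of $C$ such that
$$\{z,y\}=\theta(y)z+\Delta(y),\qquad\{\bar z,y\}=\theta(y)\bar z,\qquad y\in C.$$
\pf If all $\delta_j$ vanish, the $x_j^l$ are central. Otherwise, by induction on $n$,
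$B$ is finite over $Z(B)$, hence over the normal affine domain $C$.

1) For $y\in C$, applying $\delta$ to $ya=ay$ gives $\delta(y)a=\tau(a)\delta(y)$. So
$\delta(y)=0$ by Lemma 2.3(1). Take $c$ from Lemma 2.3(2). By uniqueness, $c$ has weight
$s$ under $\Cb^*$.

2) Since $Xc=\zeta cX$, we have $x^m=X^m+c^m$. As $X^m$ is central,
$[c^m,B]=[x^m,B]\subset A\cap F=B$. Let $\beta_1,\beta_2,\dots$ be the roots of the reduced
characteristic polynomial of $c^m$, and let $e\in L$ be their mean. The differences
$\beta_j-\beta_k$ are the eigenvalues of $\ad c^m$, so they are integral over $Z(B)$.
Hence $b=c^m-e$ is integral. Then $\sum_jBb^j$ is a ring finite over $Z(B)$, and $b\in B$
by (F1). The element $z=X^m+e$ is central, so (2.1) gives $\delta^m=\ad b$. Moreover $A$
is free of rank $m$ over $B[z]$, hence finite over $C[z]$.

3) A central element of $F[X;\tau]$ is a sum of terms $uX^k$ with
$$\tau(u)=u,\qquad u\tau^k(a)=au\quad(a\in F).\eqno(2.3)$$
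The automorphism $\tau$ multiplies such a term by $\zeta^k$. So the invariant central
elements form $L[X^m]=L[z]$, and $L[z]\cap A=C[z]$. The same applies to $\bar A$.

4) Use (2.1) with $k=m$ and the lift $x^m-\tilde b$ of $z$. For $0<j<m$ the binomial
$\binom mj$ has a simple zero at $q=\eps$.

5) By (2.2) and 1), $\{z,y\}-\theta(y)z$ lies in $B\cap Z(A)=C$. $\Box$

\section{Stable ideals}

We keep Notation 2.4. A prime ideal $\qg$ of $C$ is called {\it stable} if it is
homogeneous, Poisson, and $\Delta(\qg)\subset\qg$. Fix such a $\qg$, and let $N$ be the
radical of $\qg B$. The first lemma adapts the argument of [P1, Theorem 2.12] to the case
where $x^m$ is not central.

\st{Lemma 3.1} $\delta(N)\subset N$.
\pf The ideal $\qg A$ is homogeneous and $\DD_z$-stable, and hence so is its radical $I$.
The ideal $Q=I\cap B$ is homogeneous and $\delta$-stable. It is nilpotent modulo $\qg B$,
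so $Q\subset N$. For $a\in Q$, all terms of (2.2) before the last lie in $QA$. Therefore
$\Delta_0(a)\in Q$, and
$$\DD_z(Q)\subset QA\subset NA.\eqno(3.1)$$

Let $N'$ be the ideal of all $a\in B$ with $\delta^k(a)\in N$ for every $k\ge0$. It is
stable under $\tau$ and $\delta$. So $N'A$ is an ideal of $A$, nilpotent modulo $\qg A$,
and $N'\subset Q$. Since $\delta(N^j)\subset N^{j-1}$ and $\delta^m$ is inner, we get
$N^m\subset N'\subset Q$.

Take homogeneous $a_1,\dots,a_m\in N$ and put $a'=a_2\cdots a_m$. By (3.1),
$\DD_z(a_1a')\in NA$, and thus $\DD_z(a_1)a'\in NA$. By (2.2), the coefficient of $x^0$ in
this element is
$$\theta(a_1)\delta^m(a')+\sum_{j=1}^{m-1}\gamma_j\tau^{m-j}\delta^j(a_1)\,\delta^{m-j}(a')
+\Delta_0(a_1)a'.$$
Modulo $N$ only the term with $j=1$ survives. By (2.1), it is congruent to a nonzero
multiple of $\delta(a_1)\cdots\delta(a_m)$. So this product lies in $N$. Thus the ideal
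$\delta(N)+N$ is nilpotent modulo $N$, and it equals $N$. $\Box$

\st{Proposition 3.2} There are a homogeneous $f\in C\setminus\qg$ and an element
$e_1\in C_f$ of degree $ms$ with the following properties.\\
1) There is a $C$-algebra isomorphism $(A/NA)_f\cong(\bar A/N\bar A)_f$ taking $z-e_1$ to
$\bar z$.\\
2) $\Delta\equiv\xi_{e_1}-e_1\theta$ modulo $\qg C_f$.\\
Moreover, $\Delta=\xi_e-e\theta$ on $L$.
\pf Put $L'=\Fract(C/\qg)$ and $F'=(B/N)\otimes_CL'$. This algebra is semisimple, and
$\delta$ acts on it by Lemma 3.1. Let $c'\in F'$ be given by Lemma 2.3(2), and put
$X'=x-c'$. Then $z=X'^m+e'$, where $e'=c'^m-b$ is central in $F'$. The elements $c'$ and
$e'$ have weights $s$ and $ms$.

Let $y\in C$ be homogeneous, and define $\DD_y$ by a homogeneous lift in $E$. Then $\DD_y$
commutes with $\tau$ and preserves $B$ and $N$. Also
$\DD_y(x)+\frac1m\theta(y)x\in B$. Hence
$$u:=\DD_y(X')+\tfrac1m\theta(y)X'$$
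lies in $F'$, and $\tau(u)=\zeta u$. Applying $\DD_y$ to $X'a=\tau(a)X'$ gives
$ua=\tau(a)u$. So $u=0$ by Lemma 2.3(1). It follows that $\DD_y(X'^m)=-\theta(y)X'^m$, and
therefore
$$\DD_y(e')=-\theta(y)e'-\Delta(y).\eqno(3.2)$$

We claim that $e'\in L'$. Let $w$ be the difference of the images of $e'$ under two
$L'$-homomorphisms from $Z(F')$ to an algebraic closure of $L'$. The bracket and $\theta$
extend uniquely to this closure. We have $\theta(w)=\kappa w$, and (3.2) gives
$\{y,w\}=-\theta(y)w$ for $y\in C$. Both sides are derivations in $y$, so this holds for
$y=w$. Then $\kappa w^2=0$. As $Z(F')$ is a product of fields, the claim follows.

The ideals of denominators of $c'$ and $e'$ are homogeneous. So is the annihilator of the
kernel of $B/N\to F'$. Hence, for a suitable homogeneous $f\notin\qg$, the ring $(B/N)_f$
embeds in $F'$ and contains $c'$, and $e'$ lifts to a homogeneous $e_1\in C_f$. Now
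$X'\mapsto\bar x$ gives 1), and (3.2) gives 2). The last assertion is (3.2) for $\qg=0$.
$\Box$

\st{Proposition 3.3} One of the following holds.\\
a) For some homogeneous $f\in C\setminus\qg$ there is an isomorphism $A_f\cong\bar A_f$
which is Poisson on the centers.\\
b) For each of the pairs $(\tilde S,S)=(Z(A),C[z])$ and $(Z(\bar A),C[\bar z])$ there is a
height one Poisson prime $D\subset\qg S$ of $S$ such that every $\tau$-eigenvector in
$\tilde S$ with eigenvalue $\ne1$ lies in $\sqrt{D\tilde S}$.
\pf The ideal $\mathfrak a=\{y\in C:ye\in C\}$ is homogeneous. It is Poisson, because
$\{y,e\}\in Ce+C$ for all $y\in C$.

{\it Case 1: $\mathfrak a\not\subset\qg$.} Take a homogeneous
$f\in\mathfrak a\setminus\qg$. Then $c^m=b+e\in B_f$, so $\sum_jB_fc^j$ is a ring finite
over $B_f$. By (F1), $c\in B_f$, and $A_f=B_f[X;\tau]\cong\bar A_f$. Since
$\{X^m,y\}=\theta(y)X^m$ for $y\in C$, the two brackets agree on $C_f[X^m]$. The center is
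algebraic over this subring, so they agree everywhere. This is a).

{\it Case 2: $\mathfrak a\subset\qg$,} that is, $e\notin C_\qg$. If $e^{-1}\in C_\qg$, then
$e^{-1}\in\qg C_\qg$. But $\Delta(e^{-1})=\kappa$, contrary to stability. So neither $e$
nor $e^{-1}$ lies in the normal local ring $C_\qg$. By [K, Theorem 67], a polynomial over
$C$ which vanishes at $e$ then has all its coefficients in $\qg$. Hence the height one
prime $D=C[z]\cap(z-e)L[z]$ lies in $\qg C[z]$. It is Poisson, since
$\{z-e,y\}=\theta(y)(z-e)$ for $y\in L$. An eigenvector $y\in Z(A)$ with eigenvalue $\ne1$
is divisible by $X$ in $F[X;\tau]$. So $y^m\in C[z]$ is divisible by $X^m=z-e$, and
$y^m\in D$.

For $\bar A$, take a minimal prime $P\subset\qg$ over $\mathfrak a$. It is homogeneous and
Poisson, and it has height one because $C$ is normal. Put $D=PC[\bar z]$. Consider a
central term $u\bar x^k$ with $m\nmid k$. By (2.3), $u^m\in C$. If $u^m\notin P$, then $u$
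is invertible in $B_P$, and $u^{-1}cu=\tau^k(c)=\zeta^kc$. This gives
$$\delta(u)=cu-uc=(\zeta^k-1)uc.$$
So $c\in B_P$ and $e\in C_P$, which is false. Hence $(u\bar x^k)^m\in D$. This proves b).
$\Box$

\section{Stabilizers}

In this section $S$ is a normal affine Poisson domain over $\Cb$, and $\chi$ is a point
with maximal ideal $\mg$. The stabilizer of $\chi$ is the Lie algebra
$$\gog(\chi)=\{a\in\mg:\{a,\mg\}\subset\mg\}/\mg^2 .$$
As in [P3], the rank of a solvable Lie algebra is the codimension of its nilradical.

Let $\pg$ be the largest Poisson ideal in $\mg$, and $V(\pg)$ its variety. The singular
locus of $V(\pg)$ is a Poisson subvariety, so it does not contain $\chi$. A hat denotes
completion at $\chi$. By Zariski's theorem, $\hat S$ is a normal domain.

For $y\in\hat\pg$, the derivation $\xi_y$ acts on every $\hat S/\hat\mg^k$. Its semisimple
parts define a derivation $\xi_y^{\rm ss}$ of $\hat S$. By the {\it eigenvalues} of $y$ we
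mean those of $\xi_y$ on $\hat\mg/\hat\mg^2$. We call $y$ {\it nil} if they all vanish,
that is, if $\xi_y^{\rm ss}=0$. We call $y$ {\it toral} if they are rational and
$\xi_y=\xi_y^{\rm ss}$.

\st{Definition 4.1} The point $\chi$ has {\it type} $(r,t)$ if:\\
(T1) $\dim V(\pg)=r$, and the bracket has rank $r$ at $\chi$;\\
(T2) the nil elements form a subspace $\Ng\subset\hat\pg$ of codimension $t$ which contains
$\{\hat\pg,\hat\pg\}$;\\
(T3) $\hat\pg$ is spanned by $\Ng$ and toral elements.

\medskip
By (F3), the type is constant along a leaf. Under (T2) the Lie algebra $\hat\pg$ acts
triangularly on $\hat\mg/\hat\mg^2$, so the eigenvalues of $y$ depend only on
$y\bmod\Ng$.

\st{Lemma 4.2} Let $\chi$ have type $(r,t)$.\\
1) The leaf $\Omega_\chi$ is Zariski open in $V(\pg)$ and has dimension $r$.\\
2) For each $y\in\hat\pg$ there is $y'\in\hat\pg$ with $\xi_{y'}=\xi_y^{\rm ss}$.\\
3) $\gog(\chi)=\tg\ltimes\nog$ is an algebraic solvable Lie algebra, where $\nog$ is the
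nilradical and $\tg$ is a toric subalgebra of dimension $t$.
\pf 1) The points of rank $r$ form an open subset of $V(\pg)$. It misses the singular
locus, where the rank is smaller. So it is smooth, connected and symplectic, and hence is
one leaf.

2) A linear Lie algebra spanned by semisimple and nilpotent elements is decomposable,
that is, closed under Jordan decomposition [B, VII, \S5]. So $y'$ exists for the action on
each $\hat S/\hat\mg^k$. The sets of solutions are nested closed affine subspaces of the
linearly compact space $\hat\pg$. Hence they have a common point.

3) By (T1), $\gog(\chi)=(\pg+\mg^2)/\mg^2$. For $y\in\hat\pg$ the operator $\xi_y$ maps
$\mg/\mg^2$ into $\gog(\chi)$, and it kills $\gog(\chi)$ if $y\in\hat\mg^2$. So $\Ng$ maps
onto the set $\nog$ of ad-nilpotent elements. By (T2), $\gog(\chi)$ is solvable, and
$\nog$ is its nilradical and has codimension $t$.

The algebra $\ad\gog(\chi)$ is solvable and decomposable. So $\ad\nog$ has a commutative
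complement consisting of semisimple operators [B, VII, \S5]. Lift it to a subspace $\tg$.
For $y,y'\in\tg$ we have $(\ad y)^2y'=0$, whence $[y,y']=0$. By (T3), $\tg$ has a basis
with rational eigenvalues. Thus it is the Lie algebra of a torus acting on $\nog$. $\Box$

\st{Lemma 4.3} Let $D$ be a height one Poisson prime of a normal noetherian Poisson
$\Cb$-domain. Let $v$ be an extension of the valuation of $D$ to a finite extension of the
field of fractions. Then $v(\{a,b\})\ge v(a)+v(b)$ for all $a,b$ in the extension.
\pf In the original field, write $a$ and $b$ as units times powers of a uniformizer $w$.
The inequality follows from $\{w,\cdot\}\equiv0\bmod w$.

After strict henselization, a finite extension is obtained by extracting a root of $w$.
So a derivation $d$ of the extension with $v(da)\ge v(a)$ on the original field satisfies
this inequality everywhere. Apply this first to $d=b^{-1}\xi_b$ with $b$ in the original
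field, and then to $d=a^{-1}\xi_a$ with $a$ arbitrary. $\Box$

\medskip
In particular, in a finite normal extension the primes over $D$ are Poisson.

\st{Proposition 4.4} Let a finite group $H$ act by Poisson automorphisms on a normal
affine Poisson domain $\tilde S$, and let $S=\tilde S^H$. Let $\tilde\chi$ be a point over
$\chi$, and let $I$ be the sum of the height one Poisson primes contained in
$\ker\tilde\chi$. Suppose that $g(y)-y\in I$ for all $g\in H$, $y\in\tilde S$. Then
$\tilde\chi$ is the only point over $\chi$, and it has type $(r,t)$ if and only if $\chi$
does.
\pf The group $H$ fixes $\tilde\chi$ and is transitive on the points over $\chi$. Averaging
gives $\tilde S=S+I$. So $\tilde S/I=S/(I\cap S)$ as Poisson algebras, and
$\tilde\pg=\pg+I$. Hence (T1) is the same for both points.

Let $U$ be the completion of $\tilde S$. Then $\hat S=U^H$ and
$\tilde\pg U=\hat\pg+IU$. Let $D$ be one of the primes in the sum $I$, and let $P$ be a
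minimal prime over $DU$. It is a height one Poisson prime. By Lemma 4.3, $\xi_y$ maps the
symbolic power $P^{(k)}$ into $P^{(k+1)}$ for every $y\in DU$. Since $\bigcap_kP^{(k)}=0$,
Chevalley's lemma puts some $P^{(k)}$ inside $\tilde\mg^2U$. So $y$ is nil.

Thus $DU$ is an ideal of the Lie algebra $\tilde\pg U$ which acts by nilpotent operators
on $\tilde\mg/\tilde\mg^2$. It therefore kills all composition factors of this module.
The same follows for $IU$. Hence adding an element of $IU$ does not change eigenvalues.

Now let $y\in\hat\pg$. The derivation $\xi_y^{\rm ss}$ of $U$ restricts to the derivation
$\xi_y^{\rm ss}$ of $\hat S$. A derivation of the domain $U$ is determined by its
restriction to $\hat S$. Also, if $w\in U$ is an eigenvector with eigenvalue $\lambda$,
then $\prod_gg(w)\in\hat S$ is one with eigenvalue $|H|\lambda$. So being nil, being toral
and having rational eigenvalues each mean the same for $\hat S$ and for $U$. This shows
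that (T2) is the same for both points, and that (T3) passes from $\chi$ to $\tilde\chi$.

Conversely, let $\tilde\chi$ have type $(r,t)$, and let $\tilde y\in\tilde\pg U$ be toral.
Its average $y\in\hat\pg$ differs from it by an element of $IU$. By Lemma 4.2(2),
$\xi_y^{\rm ss}=\xi_{y'}$ on $U$, and we may replace $y'$ by its average. Then
$y'\in\hat\pg$ is toral and $y'-\tilde y$ is nil. This gives (T3) for $\chi$. $\Box$

\st{Proposition 4.5} Let $C$ be a normal affine $\Zb$-graded Poisson domain whose bracket
has degree 0, and let $\theta$ be a nonzero multiple of the grading derivation. Let $\qg$ be
a homogeneous Poisson prime. Let $e\in\Fract(C)$ satisfy $\theta(e)=\kappa e$ with
$\kappa\in\Cb^*$, and suppose that $\Delta=\xi_e-e\theta$ maps $C$ into $\qg$. Consider the
two Poisson brackets on $S=C[z]$ given by
$$\{z,a\}_0=\theta(a)z,\qquad\{z,a\}=\theta(a)z+\Delta(a),\qquad a\in C.$$
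If $\chi(\qg)=0$ and $\chi$ has type $(r,t)$ for $\{\,,\}_0$, then it has type $(r,t)$ for
$\{\,,\}$.
\pf The brackets agree modulo the Poisson ideal $\qg S$. So $\pg$ and (T1) are the same for
both. Let $\omega=\chi|_C$ and $z_0=\chi(z)$, so that $\hat S=\hat C[[z-z_0]]$. Let $M$ be
the image of $\hat\qg=\qg\hat C$ in $\hat\mg/\hat\mg^2$. We write $\xi^0_y$ for
$\{y,\cdot\}_0$. We have $[\theta,\Delta]=\kappa\Delta$ and
$$\Delta\{a,a'\}=\{\Delta a,a'\}+\{a,\Delta a'\}+\theta(a)\Delta(a')-\theta(a')\Delta(a).
\eqno(4.1)$$

{\it Step 1. We may assume that $\Delta$ is nilpotent on $M$.}
Consider the derivations $\rho=\alpha\theta+\xi_a$ of $\hat C$, with $\alpha\in\Cb$ and
$a\in\hat C$, which vanish at $\omega$. They act on $M$. By (4.1), on $M$ we have
$$[\rho,\xi_u]=\xi_{\rho(u)}\quad(u\in\hat\qg),\qquad
[\rho,\Delta]=\nu\Delta-\xi_{\Delta(a)},\qquad \nu=\alpha\kappa-\omega(\theta a).$$
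The operators $\xi_u$, $u\in\hat\qg$, form a solvable Lie algebra on $M$, by (T2) for
$\{\,,\}_0$. Hence the span $\Lg$ of these operators and $\Delta$ is a solvable Lie algebra,
normalized by every $\rho$.

We can choose $\rho$ with $\nu\ne0$. Indeed, if $\theta$ agrees at $\omega$ with some
$-\xi_a$, take $\alpha=1$. Then $\omega(\theta a)=0$ and $\nu=\kappa$. Otherwise there is
$a$ such that $\xi_a$ vanishes at $\omega$ and $\omega(\theta a)\ne0$, and we take
$\alpha=0$.

We can also arrange that $\theta(a)$ is a constant. If $\theta$ vanishes at $\omega$, take
$a=0$. If not, there is a homogeneous $g\in C$ of nonzero degree with $\omega(g)=1$. The
maximal ideal of $\hat C$ is generated by $\log g$ and the $\theta$-invariants
$yg^{-\deg y/\deg g}-\omega(y)$, with $y$ homogeneous. Only the differential of $a$ at
$\omega$ matters, so we may take for $a$ a linear combination of these generators.

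Put $u=\Delta(a)/\nu\in\hat\qg$. Then $\theta(u)=\kappa u$. The operator $\Delta-\xi_u$ on
$M$ is a commutator in the solvable Lie algebra $\Lg+\Cb\rho$, so it is nilpotent. Replace
$z$ by $z-u$, and define $\{\,,\}_0$ using the new variable. This replaces $e$ by $e-u$ and
$\Delta$ by $\Delta-\xi_u+u\theta$, where $u\theta$ is zero on $M$. The substitution is the
identity modulo $\hat\qg$, so it preserves $\hat\pg$. Thus all hypotheses persist in the
completion.

{\it Step 2. The case $z_0\ne0$.}
We use a formal version of the Poisson deleting derivation map of [GL]. Let $W$ be the
derivation of $\hat S$ with $W(z)=0$ and $W|_{\hat C}=z^{-1}\Delta$. It has values in
$\hat\qg\hat S$ and is nilpotent on $\hat\mg/\hat\mg^2$. So $\exp(-W/\kappa)$ is an
automorphism of $\hat S$ which preserves $\hat\pg$. Write $\pi_0$ and $\pi_0+\pi_1$ for the
two brackets. Evaluating on $z$ and on $\hat C$, and using (4.1), we find the Lie
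derivatives
$$L_W\pi_0=-\kappa\pi_1,\qquad L_W\pi_1=0.$$
So this automorphism carries $\pi_0$ to $\pi_0+\pi_1$, and we are done.

{\it Step 3. Condition {\rm(T2)} for $z_0=0$.}
Now $z\in\hat\pg$. Write $y\in\hat\pg$ as $a+zg$ with $a\in\hat\pg\cap\hat C$. The
operators $\xi_y$ and $\xi_y^0$ agree on $(\hat\mg/\hat\mg^2)/M$. On $M$ they equal
$\xi_a+\chi(g)\Delta$ and $\xi_a$. The operators $\xi_a$ form a solvable Lie algebra which
normalizes $\Lg$. By Lie's theorem, they and $\Delta$ are simultaneously triangular on $M$,
and $\Delta$ has zero diagonal. So the $\xi_y$ are simultaneously triangular, with the same
eigenvalues as the $\xi_y^0$. Hence (T2) holds with the same $\Ng$.

{\it Step 4. Condition {\rm(T3)} for $z_0=0$.}
Let $y=a_1+zg$ be toral for $\{\,,\}_0$. The element $zg$ is nil, as $\xi^0_{zg}$ raises the
order in $z$. By Lemma 4.2(2), the semisimple part of $\xi^0_{a_1}$ is some $\xi^0_{y'}$. It
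commutes with the rescalings of $z$. So we may replace $y'$ by its constant term
$a\in\hat\pg\cap\hat C$. Then $a$ is toral for $\{\,,\}_0$, and $y-a\in\Ng$. It remains to
show that $a$ is toral for $\{\,,\}$.

Put $T(w)=\{a,w\}+\theta(a)w$ for $w\in\Fract(\hat C)$. Then $T(e)=-\Delta(a)\in\hat\qg$.
Every element of a closed $\xi^0_a$-stable subspace of $\hat S$ is a convergent sum of
eigenvectors in that subspace. So $\xi^0_a$ has an eigenvector $g_1z$, where $g_1$ is a unit
of $\hat C$. It also has an eigenvector $g_2\ne0$ in the ideal
$\{w\in\hat C:we\in\hat C\}$, which is stable because $T(e)\in\hat C$.

Multiplication by $g_1g_2$ intertwines $T$ with $\xi_a-\lambda$ for a constant $\lambda$.
The operator $\xi_a-\lambda$ maps the element $g_1g_2e$ of $\hat C$ into the closed stable
ideal $g_1g_2\hat\qg$. So the components of $g_1g_2e$ with nonzero eigenvalues lie in this
ideal. Let $g_1g_2w$ be their sum, with $w\in\hat\qg$. Then $T(w)=T(e)=-\Delta(a)$, which
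means that
$$\{z-w,a\}=\theta(a)(z-w).$$
Thus $\xi_a$ acts on $\hat C[[z-w]]=\hat S$ exactly as $\xi_a^0$ acts on $\hat C[[z]]$.
Hence $a$ is toral. $\Box$

\section{Irreducible representations}

For $\mu\subset\{1,\dots,n\}$ put
$$r(\mu)=\rank\Sb_\mu,\qquad t(\mu)=\rank\Sb^\mu-\rank\Sb_\mu .$$

\st{Proposition 5.1} In Notation 2.4, for each point $\chi$ of $Z(A)$ there is a point
$\bar\chi$ of $Z(\bar A)$ with two properties.\\
1) There is a dimension preserving bijection between the irreducible representations over
$\chi$ and those over $\bar\chi$.\\
2) If $\bar\chi$ has type $(r,t)$, then so does $\chi$.
\pf Let $\pg$ be the largest Poisson ideal in $\ker\chi$. The largest homogeneous ideal
$\pg^*\subset\pg$ is a Poisson prime. Put $\qg=\pg^*\cap C$. For $y\in\qg$ we have
$\Delta(y)=\{z,y\}-\theta(y)z\in\pg^*$, so $\qg$ is stable. A homogeneous
$f\in C\setminus\qg$ does not lie in $\pg$. By (F3), we may move $\chi$ along its leaf so
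that $\chi(f)\ne0$ for the elements $f$ of Propositions 3.2 and 3.3. In case a) of
Proposition 3.3, take for $\bar\chi$ the image of $\chi$.

Suppose that b) holds. Let $\chi_0$ be the restriction of $\chi$ to $C[z]$. Define a point
$\bar\chi_0$ of $C[\bar z]$ by $\bar\chi_0|_C=\chi|_C$ and
$\bar\chi_0(\bar z)=\chi(z-e_1)$. Choose a point $\bar\chi$ of $Z(\bar A)$ over it.

For each of the two pairs in b), we have $\tilde S/\sqrt{D\tilde S}=S/D$. So
$\sqrt{D\tilde S}$ is a height one prime, and it is Poisson by Lemma 4.3. It contains all
$\tau(y)-y$. It vanishes at $\chi$, respectively $\bar\chi$, because $D\subset\qg S$. Hence
Proposition 4.4 applies, with $H$ generated by $\tau$.

So $\chi$ is the only point over $\chi_0$, and $\bar\chi$ is the only point over
$\bar\chi_0$. The irreducible representations over $\chi_0$ and $\bar\chi_0$ kill $\qg$, and
therefore kill $N$. Now Proposition 3.2(1) gives 1).

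The type passes from $\bar\chi$ to $\bar\chi_0$ by Proposition 4.4. By Proposition 3.2(2),
we may apply Proposition 4.5 to $C_f$, $z-e_1$ and $e-e_1$. So the type passes to $\chi_0$.
It passes to $\chi$ by Proposition 4.4 again. $\Box$

\st{Lemma 5.2} Suppose that all $\delta_i$ vanish, and let $\mu=\{j:\chi(x_j^l)\ne0\}$. Then
$\chi$ has type $(r(\mu),t(\mu))$. There are $h(\Sb^\mu)/h(\Sb_\mu)$ irreducible
representations over $\chi$, each of dimension $\sqrt{h(\Sb_\mu)}$.
\pf Invert the $x_j^l$, $j\in\mu$. The center is spanned by the monomials $x^a$ with
$\Sb a\equiv0\bmod l$, and $\{x^a,x^{a'}\}=\eps^{-1}(a,\Sb a')x^ax^{a'}$. Put
$$\Lambda=\{a\in\Zb^\mu:\Sb^\mu a\equiv0\bmod l\},\qquad
\Lambda'=\{a\in\Zb^\mu:\Sb_\mu a\equiv0\bmod l\}.$$
These lattices have indices $h(\Sb^\mu)$ and $h(\Sb_\mu)$ in $\Zb^\mu$.

For $j\notin\mu$, the normal element $x_j$ is nilpotent over $\chi$, so it acts by zero in
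irreducible representations. We are left with the twisted Laurent algebra in the $x_j$,
$j\in\mu$. It is Azumaya of degree $\sqrt{h(\Sb_\mu)}$ over the span of the $x^a$,
$a\in\Lambda'$ [DC-P1]. The representations over $\chi$ correspond to the extensions of
$\chi$ from $\Lambda$ to $\Lambda'$. There are $[\Lambda':\Lambda]$ of them.

Let $J$ be spanned by the central monomials which involve some $x_j$, $j\notin\mu$. It is a
Poisson ideal contained in $\mg$. It defines a torus with character lattice $\Lambda$. The
leaf of $\chi$ is cut out in this torus by $x^a=\chi(x^a)$, $a\in\Lambda\cap\ker\Sb_\mu$.
This gives (T1) with $r=r(\mu)$.

For such $a$ put $y_a=\eps\log(x^a/\chi(x^a))$, and extend linearly to the complex kernel of
$\Sb_\mu$. Then $\{y_a,x^{a'}\}=(a,\Sb a')x^{a'}$. So $y_a$ is toral for integral $a$. We have
$$\hat\pg=\{y_a\}+\hat J+\hat\pg\hat\mg,\qquad
\{\hat\pg,\hat\pg\}\subset\hat J+\hat\pg\hat\mg.$$
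The elements of $\hat\pg\hat\mg$ act by zero on $\gog(\chi)$. Those of $\hat J$ raise the
total degree in the $x_j$, $j\notin\mu$, and the $y_a$ preserve it. So, for
$y'\in\hat J+\hat\pg\hat\mg$, the element $y_a+y'$ is nil if and only if $\Sb^\mu a=0$. This
gives (T2) and (T3) with $t=t(\mu)$. $\Box$

\st{Theorem 5.3} Let $R$ be $q$-skew solvable and $\eps$ regular. For each central
character $\chi$ of $R_\eps$ there is a set $\mu\supset\kg$ such that:\\
1) the leaf $\Omega_\chi$ is algebraic, of dimension $r(\mu)$;\\
2) every irreducible representation over $\chi$ has dimension $\sqrt{h(\Sb_\mu)}$;\\
3) the number of these representations is $h(\Sb^\mu)/h(\Sb_\mu)$;\\
4) $\gog(\chi)=\tg\ltimes\nog$ is an algebraic solvable Lie algebra with nilradical $\nog$
and toric part $\tg$, and $\rank\gog(\chi)=\dim\tg=t(\mu)$.
\pf Use Proposition 5.1 to erase the nonzero derivations one at a time. Then apply
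Lemmas 5.2 and 4.2. $\Box$

\st{Theorem 5.4} Let $R$ be $q$-skew solvable and $\eps$ admissible. Over each central
character $\chi$ there are exactly $l^{\rank\gog(\chi)}$ irreducible representations, and
each has dimension $l^{\frac12\dim\Omega_\chi}$.
\pf Take $\mu$ from Theorem 5.3, and put $r=r(\mu)$, $t=t(\mu)$. If an integer matrix has
the same rank $k$ over $\mathbb Q$ and modulo every prime $p\mid l$, then its value of $h$ is
$l^k$. So $h(\Sb_\mu)=l^r$. We show that $\Sb^\mu$ has rank $r+t$ modulo each $p\mid l$; the
argument is close to [P3, Lemma 2.1].

Add $t$ indices to $\mu$ to get a set $\mu'$ such that the rows of $\Sb^\mu$ in $\mu'$ have
rank $r+t$. The pairing between $\ker\Sb_\mu$ and the new basis vectors then has rank $t$.
Hence $\Sb_{\mu'}$ has rank $r+2t$. By admissibility this is also its rank modulo $p$.
Deleting the $t$ new columns leaves rank at least $r+t$. So $h(\Sb^\mu)=l^{r+t}$. $\Box$

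\st{Theorem 5.5} Let $R$ and $\eps$ be as in Theorem 5.3. For any two primitive idempotents
$\iota,\iota'$ of $R_{\eps,\chi}$ we have $\iota R_{\eps,\chi}\iota'\ne0$. Hence any two
distinct vertices of the quiver of $R_{\eps,\chi}$, in the sense of [P2], are linked in both
directions.
\pf The completion $\hat Z_\eps$ is a domain and is flat over $Z_\eps$. So
$\hat R_\eps=R_\eps\otimes_{Z_\eps}\hat Z_\eps$ is an order in a central simple algebra over
$\Fract(\hat Z_\eps)$, and it is prime. Lift $\iota$ and $\iota'$ to idempotents of
$\hat R_\eps$. Then $\iota\hat R_\eps\iota'$ is a nonzero direct summand of the finite
$\hat Z_\eps$-module $\hat R_\eps$. By Nakayama's lemma its image
$\iota R_{\eps,\chi}\iota'$ is nonzero. For distinct vertices this space lies in the radical,
which is the definition of a link. $\Box$

\medskip
The two conjectures are also stated for the subalgebra generated by the $x_j^l$, when it is
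central and closed under the bracket (see [P3]). The next proposition covers that case.

\st{Proposition 5.6} Let $Z_0\subset Z_\eps$ be a smooth Poisson subalgebra over which
$Z_\eps$ is finite. Then $\chi$ and $\chi|_{Z_0}$ have the same type. In particular, their
leaves have the same dimension and their stabilizers have the same rank.
\pf Let $\tilde S$ be the normalization of $Z_0$ in a Galois closure of $\Fract(Z_\eps)$.
Let $G$ be the Galois group and $G'$ the subgroup fixing $Z_\eps$.

Let $D$ be a height one prime of $Z_0$ which ramifies in $\tilde S$. Then it ramifies in
$Z_\eps$. So, locally in $Z_\eps$, a uniformizer of $D$ is a unit times $w^k$, where $w$ is a
uniformizer and $k\ge2$. Its bracket with any element of $Z_0$ is divisible by $w$. Hence $D$
is Poisson. By Lemma 4.3, the bracket is regular at the primes of $\tilde S$ over $D$, and
these primes are Poisson. At the remaining height one primes the extension is \'etale. So
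$\tilde S$ is a Poisson algebra.

Let $H\subset G$ be the stabilizer of a point $\tilde\chi$ over $\chi$. Since $Z_0$ is
smooth, purity of the branch locus shows that $H$ is generated by the inertia groups of the
divisors through $\tilde\chi$. Therefore Proposition 4.4 applies both to $H$ and to
$H\cap G'$. At the images of $\tilde\chi$, the algebra $\tilde S^H$ is \'etale over $Z_0$, and
$\tilde S^{H\cap G'}$ is \'etale over $Z_\eps$. An \'etale Poisson map identifies the
completions together with their ideals $\hat\pg$, so it preserves the type. $\Box$

\st{Remark 5.7} The statements on representations and stabilizers hold over any
algebraically closed field of characteristic zero. Indeed, $R$ and $\chi$ are defined over a
countable algebraically closed subfield, which embeds in $\Cb$. The center, the fiber algebra
and the stabilizer commute with extension of scalars. So Conjecture 5.8 of [P2] holds in its
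original generality.

\section{On the assumptions}

\noindent{\bf Example 6.1.} {\it Admissibility is needed in Theorem 5.4.} If all $\delta_i$
vanish, every $\mu\supset\kg$ occurs in Lemma 5.2. So the dimension formula of Theorem 5.4
holds for all $\chi$ only if $\eps$ is admissible. The rank formula can fail too. For
$x_1x_2=q^2x_2x_1$, $l=4$ and $\mu=\{1\}$, the stabilizer has rank 1, but there are two
irreducible representations. A related failure of the Poisson rank to determine dimensions
is noted in [S, Example 3.20].

\st{Example 6.2} {\it Regularity is needed in Theorem 5.3.} Let $l=4$, $\kg=\{1\}$ and
$$x_2x_1=qx_1x_2,\qquad x_3x_1=q^{-1}x_1x_3,\qquad x_3x_2=q^2x_2x_3+1.$$
Here $\eps^{s_3}=-1$, and $\eps^{s_{31}}$ is not a power of $-1$. The numbers
$\sqrt{h(\Sb_\mu)}$ for $\mu\supset\kg$ are 1 and 4. But
$$x_1\mapsto\begin{pmatrix}1&0\\0&\eps\end{pmatrix},\qquad
x_2\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
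x_3\mapsto\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
is an irreducible representation of dimension 2. If $\eps^{s_i}=1$, then $R_\eps$ need not
even be finite over its center: the relation $x_2x_1=q^lx_1x_2+1$ specializes to the Weyl
algebra.

\st{Example 6.3} {\it The $q$-skew condition is needed.} The algebra
$U_q(\mathfrak{sl}_2)$ is an iterated skew extension with diagonal automorphisms. Its only
nonzero derivation is a sum of two $q$-skew derivations. For odd $l\ge3$ it has irreducible
representations of dimensions 1 and $l-1$ with the same central character.

\medskip
We do not describe the representations at nonregular roots, where (1.1) can fail. Nor do we
compute the groups $\mathrm{Ext}^1$ between irreducible representations, which carry finer
information than the quiver of Theorem 5.5.

\end{document}
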